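\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\RF}{\mathsf{RF}}
\newcommand{\PosSLP}{\mathsf{PosSLP}}
\newcommand{\tr}{^{\mathsf{T}}}

\title{Exact Values of Concurrent Parity Games\\
in Subexponentially Many Arithmetic Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
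\maketitle

\begin{abstract}
We consider the problem of comparing the value of a concurrent stochastic parity
game exactly with a rational threshold. This problem is $\PosSLP$-hard, and the
known algorithms are exponential in the number of states. We give a Las Vegas
algorithm that runs in subexponential time with a $\PosSLP$ oracle. For $n$ states
and boundedly many actions, the time is $2^{O(\sqrt{n\log n})}$ times a polynomial.
The algorithm rests on a local condition on game forms that makes Newton's method
converge globally, and on a way to enforce this condition without changing the
value. It also applies to mean-payoff games.
\end{abstract}

\section{Introduction}

In a concurrent game, two players move a token on a finite graph. In each round they
choose one action each, simultaneously, and the pair of actions determines a
probability distribution on the next state. States carry integer colors. Under the
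parity objective, Player $\A$ wins if the largest color that recurs forever is even,
and Player $\B$ wins otherwise. Every state has a value~\cite{Martin}, which is the
supremum of the winning probabilities that Player $\A$ can secure.

We want to decide exactly how this value compares with a given rational. The
landscape changed in 2026, as Table~\ref{tab} shows. Turn-based games are now
solvable in polynomial time, and the values of concurrent games can be approximated
in time polynomial in the number of requested bits. This does not settle exact
comparison, because the value can be doubly exponentially close to the threshold.
The problem is decidable~\cite{dAM}. It is also at least as hard as $\PosSLP$, the
problem of deciding whether an arithmetic circuit computes a positive
integer~\cite{ABKM}. This holds already for acyclic reachability games with
deterministic transitions and two actions per player~\cite{AC}.

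\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
& approximation & exact comparison\\
\hline
Turn-based & $\mathsf P$ \cite{OAI} & $\mathsf P$ \cite{OAI}\\
Concurrent, stopping & $\mathsf P$ \cite{ACIT} & $\PosSLP$-complete \cite{RMDP}\\
Concurrent reach., mean-payoff, parity & $\mathsf P$ \cite{ACIT} &
$\PosSLP$-hard \cite{AC}\\
\hline
\end{tabular}
\caption{The complexity of values, with transition probabilities written in binary.}
\label{tab}
\end{table}

The natural question is therefore how hard the problem is \emph{beyond} $\PosSLP$.
For the last row of the table, the exact algorithms we know of use real algebraic
geometry~\cite{dAM,HKLMT} or matrix games indexed by pure positional
strategies~\cite{OB}. They are at least exponential in the number of states, and to
our knowledge no subexponential bound was known even with a $\PosSLP$ oracle.

Bordais, Bouyer and Le Roux~\cite{BBL} showed that the behavior of a concurrent
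parity game can be controlled locally. They gave a condition on the interaction at
each state that yields positional optimal strategies in the whole game. We take the
same local approach with an algorithmic goal, and our result makes no assumption on
the interactions.

\begin{theorem}\label{thm:intro}
Given a concurrent parity game with $n$ states and $m$ actions per player, a state
$q_0$ and a rational $z$, of total size $L$, one can decide whether the value of
$q_0$ is less than, equal to, or greater than $z$ by a Las Vegas algorithm with a
$\PosSLP$ oracle, in expected time
\[
2^{O(\sqrt{n\log n}\,+\,m^2)}\cdot L^{O(1)}.
\]
Whatever the number of actions, one can also achieve
$2^{O(\sqrt N\log N)}\cdot L^{O(1)}$, where $N=nm^2$ is the number of entries of the
transition table. The same holds for mean-payoff games.
\end{theorem}

The interaction at a state is a \emph{game form}, a matrix of distributions on
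successors. We call it \emph{balanced} if the actions change the probability of each
successor only by a factor close to $1$. The probabilities themselves may be of very
different orders of magnitude. Our first step is a transfer from local to global: if
all game forms are balanced, then Newton's method computes exponentially many bits of
the value in few steps (Theorem~\ref{thm:newton}). Our second step shows that a
player loses nothing by committing, at each state, to a small \emph{cell} of mixed
actions, and that suitable cells can be found in subexponential time
(Theorem~\ref{thm:restrict}). When both players have committed, all game forms are
balanced.

Several ingredients come from earlier work. The Newton iteration is that of
Pollatschek and Avi-Itzhak~\cite{PA}, which can cycle on general games~\cite{vdW}.
Its analysis here uses a convex transformation of values, as
in~\cite{AC,ACIT}. Combining Newton's method with a $\PosSLP$ oracle goes back
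to~\cite{ABKM,ESY}. Cells resemble the floating-point strategies of~\cite{FM}. We
search for them in logarithmic coordinates, as in~\cite{OAI}, using an idea from
tropical convexity~\cite{DS}. Choosing among \emph{explicitly listed} cells is done
with the algorithms of Clarkson~\cite{Clarkson}, Kalai~\cite{Kalai} and Matou\v sek,
Sharir and Welzl~\cite{MSW}, as Ludwig~\cite{Ludwig} and Halman~\cite{Halman} did for
turn-based games.

We do not prove that the problem is in $\mathsf P^{\PosSLP}$, which would settle its
complexity. Nor do we improve the running time without an oracle.

\section{Preliminaries and Game Forms}

We write $[m]=\{1,\dots,m\}$, with $m\ge2$, and $\Delta\subseteq\R^m$ for the set of
probability distributions on $[m]$. The logarithm $\log$ is in base $2$. Inequalities
between vectors or matrices, or between these and scalars, are entrywise.

\begin{definition}[Game form]
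A \emph{game form} $\F$ on a finite set of outcomes maps each pair
$(a,b)\in[m]\times[m]$ to a distribution $\F(a,b)$ on outcomes. Player $\A$ chooses
the row $a$ and Player $\B$ the column $b$. We extend $\F$ bilinearly to \emph{mixed
actions} $x,y\in\Delta$.
\end{definition}

For a real $m\times m$ matrix $M$ and a polytope $X\subseteq\Delta$, we let
\[
\val_X M:=\max_{x\in X}\min_{y\in\Delta}x\tr My,\qquad \val\,M:=\val_\Delta M .
\]
These numbers are monotone in $M$, and change by at most $\varepsilon$ when all
entries do. A pair $(x,y)$ is \emph{optimal} in $M$ if $x\tr M\ge\val\,M\ge My$.

We measure cost in \emph{operations}: arithmetic operations and comparisons on
rationals, bit operations, and coin tosses. Enumerating basic solutions gives
$\val\,M$ and an optimal pair in $2^{O(m)}$ operations. Repeated squaring gives $r^j$
in $O(\log j)$ operations. By storing numerators and denominators as circuits, $T$
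operations are simulated in time $T^{O(1)}$ with a $\PosSLP$ oracle~\cite{ABKM}. This
carries over to expected costs, by restarting a Las Vegas algorithm whenever it
exceeds twice the bound on its expected cost.

We use the following consequence of quantifier
elimination~\cite[Theorem 14.16]{BPR}.

\begin{theorem}\label{thm:qe}
Let $Z\subseteq\R^j$ have empty interior and be defined by an existential formula
over the reals with at most $p$ variables (free or bound) and at most $p$ atoms.
Assume that each atom compares with $0$ an integer polynomial of degree at most $3$
whose coefficients have at most $h$ bits. Then some nonzero integer polynomial, of
degree $2^{p^{O(1)}}$ and with coefficients of $h\cdot2^{p^{O(1)}}$ bits, vanishes
on $Z$.
\end{theorem}

Indeed, take the product of the nonzero polynomials in the equivalent
quantifier-free formula. A point of $Z$ where none of them vanished would be an
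interior point.

\section{Concurrent games, stopping games}

\subsection{Parity and mean-payoff games}

\begin{definition}[Parity game]
A \emph{parity game} $\G$ consists of a set $Q$ of $n$ states and, for each $q\in Q$,
a color in $\N$ and a game form $\mathsf F(q)$ on $Q$ with rational probabilities. A
strategy maps each nonempty finite sequence of states to a mixed action. The
\emph{value} $\chi(q)$ is the supremum over Player-$\A$ strategies of the infimum
over Player-$\B$ strategies of the probability, from $q$, that the largest color seen
infinitely often is even.
\end{definition}

Smaller action sets are padded by repeating actions. We renumber the colors,
preserving order and parity, so that they lie in $\{0,\dots,d\}$ with $d\le2n$.

A \emph{mean-payoff game} has rational rewards $r(q,a,b)\in[0,1]$ instead of colors.
The players observe past actions, and $\chi$ is the value for the expected lower
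limit of the average reward. For such a game we set $d:=0$.

\subsection{Stopping games}

\begin{definition}[Stopping game]
A \emph{stopping game} $\Sg$ assigns to each $q\in Q$ a game form $P_q$ on
$\hat Q:=Q\cup\{\top,\bot\}$, such that for some $\lambda>0$ every $P_q(a,b)$ gives
probability at least $\lambda$ to $\{\top,\bot\}$. The play ends at $\top$ or $\bot$,
and Player $\A$ wins at $\top$.

The game is \emph{positive of height} $R\in\N$ if all the numbers $P_q(a,b)(t)$, for
$t\in\hat Q$, are positive rationals with denominators at most $2^R$. In that case we
set $\lambda:=2^{-R}$, which bounds each of them from below, and $\ell:=nm+\log R$.
\end{definition}

A positive game is given to an algorithm as a table of rationals, together with $R$.
A \emph{valuation} is a vector $v\in\R^Q$, extended by $v_\top=1$ and $v_\bot=0$. Its
\emph{residual matrix} at $q$ is
\[
M_q(v)_{ab}:=\sum_{t\in\hat Q}P_q(a,b)(t)\,(v_t-v_q).
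\]
By Shapley's theorem~\cite{Shapley}, the value vector $v^\Sg\in[0,1]^Q$ is the only
valuation with $\val\,M_q(v)=0$ for all $q$.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $u,v$ be valuations, and assume that $g:=\max_{t\in Q}(u_t-v_t)$ is positive and
attained at $q$. Then $M_q(v)\ge M_q(u)+\lambda g$.

Consequently, for $\eta\ge0$: if $\val\,M_q(u)\ge-\eta$ for all $q$, then
$u\le v^\Sg+\eta/\lambda$; and if $\val\,M_q(u)\le\eta$ for all $q$, then
$u\ge v^\Sg-\eta/\lambda$.
\end{lemma}
\begin{proof}
Each entry of $M_q(v)-M_q(u)$ is an average of the numbers $g-(u_t-v_t)$. These are
nonnegative, and equal to $g$ for $t\in\{\top,\bot\}$. For the consequences, apply
this to the pairs $(u,v^\Sg)$ and $(v^\Sg,u)$.
\end{proof}

Given $\G$ and $\varepsilon\in(0,1)^{d+1}$, we define a stopping game
$\Sg_\varepsilon$. At a state $q$ of color $i$, it stops with probability
$\varepsilon_i$, at $\top$ if $i$ is even and at $\bot$ if $i$ is odd. Otherwise it
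follows $\mathsf F(q)$. In the mean-payoff case, it stops with probability
$\varepsilon_0$, and then goes to $\top$ with probability $r(q,a,b)$.

\begin{theorem}[\cite{dAHM}, see also \cite{ACSS}, for parity; \cite{MN} for
mean-payoff]\label{thm:limit}
We have
$\chi=\lim_{\varepsilon_d\to0}\cdots\lim_{\varepsilon_1\to0}
\lim_{\varepsilon_0\to0}v^{\Sg_\varepsilon}$.
\end{theorem}

We need a quantitative form of this limit, similar to those
of~\cite{HKLMT,OB,ACSS}.

\begin{proposition}[Proof in Appendix~\ref{app:reduction}]\label{prop:reduction}
From an instance $(\G,q_0,z)$ of size $L$, one can compute in $L^{O(1)}$ operations a
positive game $\Sg$ of height $R$, with the same states and actions, and a number
$\delta=2^{-2^k}$, such that:
\begin{itemize}
\item $k$ and $\log R$ are at most $(nm)^{O(1)}+O(\log L)$;
\item $|v^\Sg_{q_0}-\chi(q_0)|\le2\delta$;
\item either $\chi(q_0)=z$ or $|\chi(q_0)-z|\ge10\delta$.
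\end{itemize}
\end{proposition}

The probabilities of $\Sg$ may have exponentially many bits, so the result
of~\cite{RMDP} on stopping games does not give a polynomial bound here.

\section{Local Balance}

\begin{definition}[Balanced game forms]
A game form $\F$ on $\hat Q$ is \emph{$\A$-balanced} if
\[
\F(a,b)(t)\le\Bigl(1+\frac1{40n}\Bigr)\F(a',b)(t)
\qquad\text{for all }a,a',b\in[m]\text{ and }t\in\hat Q.
\]
It is \emph{$\B$-balanced} if the same holds with rows and columns exchanged, and
\emph{balanced} if both hold. A stopping game has one of these properties if all its
game forms do.
\end{definition}

\begin{definition}[Newton step~\cite{PA}]
Given a valuation $v$, choose an optimal pair $(x_q,y_q)$ in each $M_q(v)$. The next
valuation $v'$ gives the probabilities of reaching $\top$ in the resulting Markov
chain. It is the unique solution of the linear system $x_q\tr M_q(v')y_q=0$, for
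$q\in Q$.
\end{definition}

\begin{theorem}\label{thm:newton}
In a balanced positive game $\Sg$ of height $R$, the Newton iteration started at $0$
is within $2^{-2^k}$ of $v^\Sg$ after $O\bigl(nm4^m(k+\log(nmR))\bigr)$ steps.
\end{theorem}

The iteration contracts very weakly, if at all, in the maximum norm, so we use a norm
adapted to the game. Let $p_q:=P_q(1,1)$ and $\kappa:=1/(16n)$. Since
$(1+\frac1{40n})^2\le1+\kappa$, balance gives
\begin{equation}\label{eq:balance}
|P_q(a,b)(t)-p_q(t)|\le\kappa\,p_q(t).
\end{equation}
In the Markov chain $p$, let $\mu_q$ be the expected number of visits to $q$, summed
over all $n$ initial states. Then $\mu_q\ge1$ and $\sum_q\mu_q\le n/\lambda$. For
$w\in\R^{\hat Q}$ with $w_\top=w_\bot=0$, we define
\[
E_q(w):=\sum_tp_q(t)(w_t-w_q),\qquad
D_q(w):=\sum_tp_q(t)|w_t-w_q|,\qquad
\|w\|:=\sum_{q\in Q}\mu_qD_q(w).
\]
The terms $t=\bot$ show that $\|w\|\ge\lambda\max_q|w_q|$.

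\begin{lemma}\label{lem:tv}
We have $\|w\|\le2n\sum_{q}\mu_q|E_q(w)|$.
\end{lemma}
\begin{proof}
List the distinct entries of $w$ in increasing order as $(c_j)$, with consecutive
integer indices and $c_0=0$, so that $|j|\le n$. Let $\varphi$ be piecewise linear,
with $\varphi(0)=0$ and slope $j+\frac12$ on $[c_j,c_{j+1}]$. Then
$\varphi(c_j)\ge0$, and for all $i,j$,
\[
\varphi(c_i)-\varphi(c_j)\ge j\,(c_i-c_j)+\tfrac12|c_i-c_j|.
\]
Averaging over successors gives
$E_q(\varphi\circ w)\ge\frac12D_q(w)-n|E_q(w)|$. On the other hand,
$\mu_t=1+\sum_q\mu_qp_q(t)$ for $t\in Q$. Hence
$\sum_q\mu_qE_q(\varphi\circ w)=-\sum_q\varphi(w_q)\le0$, and the lemma follows.
\end{proof}

The next lemma is about a single matrix game. It says that the error of a Newton step
is of second order, except at the scales given by certain singular values.

\begin{lemma}\label{lem:matrix}
Let $\val\,M=0$, and let $(x,y)$ be optimal in a matrix $M'$ whose entries are within
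$\delta$ of those of $M$. Let $\Sigma$ be the list of nonzero singular values of the
submatrix of $M$ indexed by the supports of $x$ and $y$. Then
\[
|x\tr My|\le2\delta
\qquad\text{and}\qquad
|x\tr My|\le\sum_{s\in\Sigma}\min\bigl(s,\,4m\delta^2/s\bigr).
\]
\end{lemma}
\begin{proof}
We have $|\val\,M'|\le\delta$, and $(M'y)_a=\val\,M'$ for $a$ in the support of $x$.
So $|(My)_a|\le2\delta$ for these $a$, which gives the first bound. Write the
submatrix as $\sum_is_i\xi_i\zeta_i\tr$, with orthonormal families $(\xi_i)$ and
$(\zeta_i)$. Its product with $y$ has Euclidean norm at most $2\sqrt m\,\delta$.
Hence $|\zeta_i\tr y|\le\min(1,2\sqrt m\,\delta/s_i)$. The same bound holds for
$|\xi_i\tr x|$, and $x\tr My=\sum_is_i(\xi_i\tr x)(\zeta_i\tr y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
Consider a step from $v$ to $v'$. Let $w:=v-v^\Sg$, $w':=v'-v^\Sg$ and
$e_q:=x_q\tr M_q(v^\Sg)y_q$. By~\eqref{eq:balance}, each entry of
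$M_q(v)-M_q(v^\Sg)$ is within $\kappa D_q(w)$ of $E_q(w)$, and likewise for $v'$ and
$w'$. From $x_q\tr M_q(v')y_q=0$ we get $|E_q(w')|\le|e_q|+\kappa D_q(w')$. Since
$2n\kappa=1/8$, Lemma~\ref{lem:tv} yields
\begin{equation}\label{eq:step}
\|w'\|\le4n\sum_q\mu_q|e_q|.
\end{equation}
Subtracting the constant $E_q(w)$ from $M_q(v)$ does not change its optimal pairs. So
Lemma~\ref{lem:matrix} applies to $M_q(v^\Sg)$ with $\delta=\kappa D_q(w)$. Its first
bound and~\eqref{eq:step} give
\begin{equation}\label{eq:half}
\|w'\|\le8n\kappa\|w\|=\|w\|/2.
\end{equation}
Let $\mathcal B$ be the set of all numbers $\mu_qs$, where $q\in Q$ and $s$ is a
nonzero singular value of a submatrix of $M_q(v^\Sg)$. This set does not depend on
the step, and $|\mathcal B|\le nm4^m$. Since $\mu_q\delta\le\|w\|$, the second bound
and~\eqref{eq:step} give
\begin{equation}\label{eq:square}
\|w'\|\le K\max_{\beta\in\mathcal B}\min\bigl(\beta,\|w\|^2/\beta\bigr),
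\qquad K:=16n^2m^2,
\end{equation}
where an empty maximum is $0$.

The initial error has norm less than $h_1:=2n/\lambda$, and it suffices to reach a
norm below $h_0:=\lambda2^{-2^k}$. The points of $\mathcal B$ cut $[h_0,h_1)$ into at
most $|\mathcal B|+1$ intervals. While $\|w\|$ lies in one of them, say
$[\beta,\beta')$, inequality~\eqref{eq:square} implies
$\|w'\|\le K\max(\beta,\|w\|^2/\beta')$. By~\eqref{eq:half}, only $O(\log K)$ of the
iterates in this interval have norm at most $K\beta$ or at least $\beta'/(2K)$. The
others are consecutive. Along them, $\rho:=K\|w\|/\beta'$ lies in $[h_0/h_1,1/2]$ and
satisfies $\rho'\le\rho^2$. So there are at most $1+\log\log(h_1/h_0)$ of them.
Summing over the intervals proves the theorem.
\end{proof}

\section{The main theorem}

We now make an arbitrary positive game $\Sg$ of height $R$ balanced, one player at a
time. We describe the construction for Player $\A$. Let $\gamma:=1/(40n(m+1))$. For
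$x\in\Delta$, we write $\hat x$ for the vector with entries $x_a+\lambda$.

\begin{definition}[Boxes, cells and profiles]
The \emph{box} of index $j\in\N^m$ is
\[
\{x\in\Delta\mid\lambda(1+\gamma)^{j_a}\le\hat x_a\le\lambda(1+\gamma)^{j_a+1}
\text{ for all }a\}.
\]
A \emph{cell} is an $m$-tuple of vertices of one box, repetitions allowed. We use the
same word for its convex hull. An \emph{option} is a pair $(q,X)$ of a state and a
cell, and a \emph{profile} $\sigma$ is a set of $n$ options, one for each state.

The game $\Sg[\sigma]$ is obtained by replacing, for each $(q,X)\in\sigma$, the $m$
actions of Player $\A$ at $q$ by the $m$ mixed actions in $X$. Its value vector is
denoted $v^\sigma$.
\end{definition}

The boxes cover $\Delta$, and nonempty boxes have indices $j_a=O(R/\gamma)$. At a
vertex of a box, all coordinates but at most one are at one of their two bounds. So a
box has at most $m2^m$ vertices and $2^{O(m^2)}$ cells. By Carath\'eodory's theorem,
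these cells cover it.

\begin{example}
Suppose that Player $\A$ faces the payoffs
$\left(\begin{smallmatrix}1-s&1\\1&0\end{smallmatrix}\right)$, where $1-s$ is the
value of another state. She should play the second row with probability $s/(1+s)$.
The right box thus depends on the order of magnitude of $s$, which is decided by the
rest of the game and can be doubly exponentially small~\cite{HKM}.
\end{example}

\begin{lemma}\label{lem:cells}
The game $\Sg[\sigma]$ is positive of height $(nm)^{O(1)}R$ and $\A$-balanced. It is
$\B$-balanced if $\Sg$ is. Moreover, $v^\sigma\le v^\Sg$.
\end{lemma}
\begin{proof}
The coordinates of a vertex have a common denominator $2^R\gamma^{-O(R/\gamma)}$,
which gives the height. If $x,x'$ lie in one box, then
$x_a\le(1+\gamma)x'_a+\gamma\lambda$. Since $P_q(x',b)(t)\ge\lambda$,
\[
P_q(x,b)(t)\le(1+\gamma)P_q(x',b)(t)+m\gamma\lambda
\le\bigl(1+(m+1)\gamma\bigr)P_q(x',b)(t).
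\]
This is $\A$-balance. Mixing rows preserves the inequalities that define
$\B$-balance. Finally, $\val\,M_q(v^\sigma)\ge\val_XM_q(v^\sigma)=0$ for
$(q,X)\in\sigma$, so Lemma~\ref{lem:max} gives $v^\sigma\le v^\Sg$.
\end{proof}

An \emph{evaluation} is a call to a subroutine which, given a profile $\sigma$ and
some $k=\ell^{O(1)}$, returns a rational vector within $2^{-2^k}$ of $v^\sigma$.

\begin{theorem}\label{thm:restrict}
Given a positive game $\Sg$, a Las Vegas algorithm finds a profile $\sigma$ with
$v^\sigma=v^\Sg$, using an expected number
$2^{O(\sqrt{n\log n}+m^2)}\ell^{O(m)}$ of operations and evaluations. This is
symmetrical for Player $\B$.
\end{theorem}

We prove this in the next section. It yields the result on which
Theorem~\ref{thm:intro} rests.

\begin{theorem}\label{thm:main}
Given a positive game $\Sg$ and $k\in\N$, a Las Vegas algorithm computes a rational
vector within $2^{-2^k}$ of $v^\Sg$ in an expected number
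$2^{O(\sqrt{n\log n}+m^2)}(\ell+k)^{O(m)}$ of operations.
\end{theorem}
\begin{proof}
Assume first that $\Sg$ is $\A$-balanced. Apply Theorem~\ref{thm:restrict} for Player
$\B$. By Lemma~\ref{lem:cells}, all the games to be evaluated are balanced, and their
parameter $\ell$ is larger by at most a constant factor. So Theorem~\ref{thm:newton}
performs each evaluation in $2^{O(m)}\ell^{O(1)}$ operations. It also approximates
the value of the profile returned, to the requested precision.

In general, apply Theorem~\ref{thm:restrict} for Player $\A$. The games to be
evaluated are $\A$-balanced, so the first case handles them and the final
approximation. The bound on the expected cost of an evaluation holds whatever
happened before it, so the two bounds multiply.
\end{proof}

\section{The proof}

In this section we fix a positive game $\Sg$ and prove Theorem~\ref{thm:restrict}.

\subsection{Big picture of the proof}

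Choosing a cell at each state is like choosing an edge in a turn-based game. In
particular, a suboptimal profile can be improved by changing a single cell. This
allows us to optimize over any explicit list of options
(Subsections~\ref{sec:improve} and~\ref{sec:list}).

There are too many cells to list them all, so we build the list in rounds
(Subsection~\ref{sec:learn}). If the best listed profile is not optimal in $\Sg$,
then at some state a truly optimal mixed action does better than all listed cells.
This tells us where that action lies, but we do not know at which state the
information is valid. We therefore record it at every state, without ever discarding
a possibility, and list cells for every possibility. This is affordable because mixed
actions live in dimension $m$.

\subsection{Improving options}\label{sec:improve}

An option $h=(q,X)$ \emph{improves} a profile $\sigma$ if $\val_XM_q(v^\sigma)>0$. We
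write $\sigma[h]$ for $\sigma$ with its option at $q$ replaced by $h$, and we let
$\wt(\sigma):=\sum_qv^\sigma_q$.

\begin{lemma}\label{lem:improve}
Let $\sigma,\tau$ be profiles.
\begin{enumerate}
\item If $h$ improves $\sigma$, then $\wt(\sigma[h])>\wt(\sigma)$.
\item If no option of $\tau$ improves $\sigma$, then $\wt(\tau)\le\wt(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\Sg[\sigma[h]]$, the residual matrices of $v^\sigma$ have nonnegative values, one
of which is positive. So $v^\sigma\ne v^{\sigma[h]}$, and
$v^\sigma\le v^{\sigma[h]}$ by Lemma~\ref{lem:max}. In $\Sg[\tau]$, they have
nonpositive values, so $v^\sigma\ge v^\tau$.
\end{proof}

For a finite set $H$ of options, let $\wt(H)$ be the largest weight of a profile
contained in $H$, or $-\infty$ if there is none. By Lemma~\ref{lem:improve}, a
profile $\sigma\subseteq H$ has weight $\wt(H)$ if and only if no option of $H$
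improves it. We then say that $\sigma$ is \emph{optimal in} $H$.

\begin{lemma}\label{lem:test}
There is a computable $k_0=\ell^{O(1)}$ such that, letting $s_0:=2^{-2^{k_0}}$, the
following holds. For every profile $\sigma$, state $q$, and $X$ equal to a cell or to
$\Delta$, the number $\nu:=\val_XM_q(v^\sigma)$ is either $0$ or at least $s_0$ in
absolute value. Its sign can be found with one evaluation and $2^{O(m)}\ell^{O(1)}$
operations.
\end{lemma}
\begin{proof}
The set $\{\nu\}$ is defined by an existential formula. It guesses $v^\sigma$, an
optimal pair certifying the value $0$ in each residual matrix of $\Sg[\sigma]$, and
an optimal pair certifying the value $\nu$. It has $(nm)^{O(1)}$ variables and
quadratic atoms. After clearing denominators, its coefficients have $(nm)^{O(1)}R$
bits. By Theorem~\ref{thm:qe}, $\nu$ is a root of a nonzero integer polynomial whose
coefficients have $2^{\ell^{O(1)}}$ bits. Cauchy's bound on nonzero roots gives
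$s_0$. Finally, replacing $v^\sigma$ by an approximation within $s_0/5$ changes $\nu$
by less than $s_0/2$.
\end{proof}

We call such a sign computation a \emph{test}. Tests are exact, whichever
approximations the evaluations return.

\subsection{Optimizing over a list}\label{sec:list}

\begin{lemma}[Proof in Appendix~\ref{app:list}]\label{lem:list}
Given a finite set $H$ of options that contains a profile, a Las Vegas algorithm
finds a profile optimal in $H$ with an expected number
$2^{O(\sqrt{n\log n})}|H|^{O(1)}$ of tests and operations.
\end{lemma}

The proof is the classical one~\cite{Clarkson,Kalai,MSW}, and uses only
Lemma~\ref{lem:improve}.

\subsection{Computing the list}\label{sec:learn}

We locate a mixed action $x$ by the point $u(x):=(\log(\hat x_a/\hat x_1))_{a\in[m]}$
of the polytope
\[
U:=\{u\in\R^m\mid u_1=0\text{ and }u_a-u_b\le R+1\text{ for all }a,b\}.
\]

\begin{definition}[Regions and centers]
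Let $\Theta$ be a finite set of integers containing $R+1$. A \emph{face} is a maximal
nonempty subset of $U$ on which each function $u_a-u_b-\theta$, for $a\ne b$ and
$\theta\in\Theta$, has a constant sign in $\{-,0,+\}$. A \emph{region} is the closure
of a face.

For each of the $m^2$ pairs $(a,b)$, choose a vertex of the region that maximizes
$u_a-u_b$. The average of these $m^2$ vertices is the \emph{center} of the region. A
mixed action $x$ is \emph{near} a point $c\in U$ if the numbers $\hat x_a2^{-c_a}$,
for $a\in[m]$, are within a factor $2m^2$ of one another.
\end{definition}

Regions are defined by integer bounds on differences, so their vertices are integral.
There are $(m|\Theta|)^{O(m)}$ faces. They and the centers can be listed by inserting
the hyperplanes one at a time and solving linear programs on short integers.

If $x$ is near $c$, then $\hat x_a$ is within a factor $4m^2$ of
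$(1+m\lambda)2^{\lfloor c_a\rfloor}/\sum_b2^{\lfloor c_b\rfloor}$. This confines each
coordinate of the index of its box to an interval of $O(\gamma^{-1}\log m)$ integers,
found by binary search. Hence, in $2^{O(m^2)}\ell^{O(m)}$ operations, we can list
cells that cover all the mixed actions near $c$.

\paragraph{The algorithm.}
Fix any profile $\sigma_0$, and let $\varepsilon:=\lambda s_0/10$. Each state $q$ has
a set $\Theta_q$, initially $\{R+1\}$. Repeat the following round.
\begin{enumerate}
\item Let $H$ consist of $\sigma_0$ and, for each state $q$ and each center $c$ of a
region of $\Theta_q$, options at $q$ whose cells cover all the mixed actions near
$c$.
\item Compute a profile $\sigma$ optimal in $H$, by Lemma~\ref{lem:list}.
\item If $\val\,M_q(v^\sigma)=0$ for all $q$, return $\sigma$.
\item Otherwise, compute $\tilde v$ within $\varepsilon$ of $v^\sigma$. For each $q$,
let
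\[
V_q:=\{x\in\Delta\mid x\tr M_q(\tilde v)\ge3\varepsilon\}.
\]
For each vertex $r$ of $V_q$ and all $a\ne b$, add to $\Theta_q$ the integer
$\theta(r,a,b):=\lceil\log(m\hat r_a/\hat r_b)\rceil$.
\end{enumerate}
A returned profile satisfies $v^\sigma=v^\Sg$, by Shapley's theorem. To bound the
number of rounds, fix for each $q$ a mixed action $x^*_q$ with
$(x^*_q)\tr M_q(v^\Sg)\ge0$.

\begin{lemma}\label{lem:valid}
In a round that reaches step~4, no set $V_q$ contains a mixed action near a center of
the current $\Theta_q$. Moreover, $x^*_q\in V_q$ for at least one state $q$.
\end{lemma}
\begin{proof}
The entries of $M_q(\tilde v)$ and $M_q(v^\sigma)$ differ by at most $2\varepsilon$.
So every $x\in V_q$ satisfies $x\tr M_q(v^\sigma)>0$, and every option at $q$ whose
cell contains $x$ improves $\sigma$. No such option is in $H$, which proves the first
claim.

By step~3 and Lemma~\ref{lem:test}, $|\val\,M_t(v^\sigma)|\ge s_0$ for some state
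$t$, whereas $\val\,M_t(v^\Sg)=0$. Since $v^\sigma\le v^\Sg$, it follows that
$g:=\max_q(v^\Sg_q-v^\sigma_q)\ge s_0/2$. At a state $q$ attaining $g$,
Lemma~\ref{lem:max} gives $(x^*_q)\tr M_q(v^\sigma)\ge\lambda g\ge5\varepsilon$.
Hence $x^*_q\in V_q$.
\end{proof}

The set $V_q$ is convex, but its image under $u(\cdot)$ need not be. The next lemma
shows that a bound on a single difference can nevertheless separate $x^*_q$ from a
center.

\begin{lemma}\label{lem:separate}
Let $V\subseteq\Delta$ be a polytope, $x^*\in V$ and $c\in U$. If no point of $V$ is
near $c$, then there are a vertex $r$ of $V$ and $a\ne b$ such that
\[
u(x^*)_a-u(x^*)_b\;\le\;\theta(r,a,b)\;<\;c_a-c_b.
\]
\end{lemma}
\begin{proof}
Write $x^*$ as a convex combination of at most $m$ vertices of $V$. Then $\hat x^*$
is the same combination of the vectors $\hat r$. For each $a$, one of these vertices,
say $r^a$ with coefficient $\alpha$, satisfies $\alpha\hat r^a_a\ge\hat x^*_a/m$.
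Since $\hat x^*_b\ge\alpha\hat r^a_b$, we get
$\hat x^*_a/\hat x^*_b\le m\hat r^a_a/\hat r^a_b$ for all $b$. So the first
inequality holds for all triples $(r^a,a,b)$.

Assume that the second one fails for all these triples, and consider
\[
\xi:=\sum_a\frac{2^{c_a}}{\hat r^a_a}\,\hat r^a .
\]
In coordinate $b$, the term $a=b$ equals $2^{c_b}$. Every other term is at most
$2m\,2^{c_b}$, because $2^{c_a-c_b}\le2^{\theta(r^a,a,b)}\le2m\hat r^a_a/\hat r^a_b$.
Hence $1\le\xi_b2^{-c_b}\le2m^2$. But $\xi$ is a positive multiple of $\hat x$ for
some convex combination $x$ of the $r^a$. This $x$ lies in $V$ and is near $c$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:rounds}
The algorithm stops after $O(nm^4\log R)$ rounds.
\end{lemma}
\begin{proof}
Let $C_q$ be the closure of the face of $\Theta_q$ that contains $u(x^*_q)$. Let
$W_{q,a,b}$ be the length of the range of $u_a-u_b$ on $C_q$. These numbers are
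integers between $0$ and $2R+2$. They never increase, since $\Theta_q$ only grows.

Consider a round that reaches step~4, a state $q$ with $x^*_q\in V_q$, and the center
$c$ of $C_q$. Lemmas~\ref{lem:valid} and~\ref{lem:separate} provide $a,b$ and an
integer $\theta$, added to $\Theta_q$ in this round, such that
$u(x^*_q)_a-u(x^*_q)_b\le\theta<c_a-c_b$. In particular, $W_{q,a,b}>0$. One of the
$m^2$ vertices averaged in $c$ minimizes $u_a-u_b$ on $C_q$. So
\[
c_a-c_b\le\max_{u\in C_q}(u_a-u_b)-W_{q,a,b}/m^2 .
\]
The new $C_q$ lies in the old one and in $\{u_a-u_b\le\theta\}$. Thus $W_{q,a,b}$ is
multiplied by at most $1-1/m^2$. This can happen $O(m^2\log R)$ times for each of the
at most $nm^2$ triples $(q,a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restrict}]
The polytope $V_q$ is defined by one equation and $2m$ inequalities. It has at most
$4^m$ vertices, which are computed in $2^{O(m)}$ operations. Each $\theta(r,a,b)$ has
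absolute value $O(R+\log m)$ and is found by binary search. By
Lemma~\ref{lem:rounds}, $|\Theta_q|\le4^m\ell^{O(1)}$ throughout. So in every round,
$H$ has size $2^{O(m^2)}\ell^{O(m)}$ and is computed within the same bound.
Lemmas~\ref{lem:test} and~\ref{lem:list} bound the cost of steps~2 and~3. The
statement for Player $\B$ follows by exchanging the players and the outcomes $\top$
and $\bot$.
\end{proof}

\section{Game forms with many actions}

When $m$ is large compared with $n$, we use the matrix game of Attia and
Oliu-Barton~\cite{AO}. We combine it with the theorem that a linear program with $p$
variables and constraints, and arbitrary real coefficients, can be solved exactly in
$p^{O(1)}$ arithmetic operations and comparisons~\cite{OAI,LTF}.

\begin{proposition}\label{prop:many}
Given a positive game $\Sg$, a state $q_0$ and a rational $z$, the sign of
$v^\Sg_{q_0}-z$ can be computed in $m^{O(n)}$ operations.
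\end{proposition}
\begin{proof}
For $x,y\in\Delta^Q$, let $P(x,y)$ be the substochastic matrix on $Q$ obtained by
playing $x_q$ and $y_q$ at each $q$. Let $f(x,y)$ be the resulting probability of
reaching $\top$ from $q_0$, and let
\[
W(x,y):=\det(I-P(x,y))\cdot(f(x,y)-z).
\]
The determinant is positive. By Cramer's rule and the multilinearity of determinants,
$W$ is affine in each $x_q$ and in each $y_q$. Restricting it to pure actions gives an
$m^n\times m^n$ matrix, in which the product distribution $\bigotimes_qx_q$ obtains
$W(x,y)$ against each column $y$.

If each $x_q$ is optimal in $M_q(v^\Sg)$, then $f(x,y)\ge v^\Sg_{q_0}$ for all $y$,
by Lemma~\ref{lem:max}. So the value of the matrix is positive if $v^\Sg_{q_0}>z$,
and nonnegative if $v^\Sg_{q_0}=z$. By symmetry, this value has the sign of
$v^\Sg_{q_0}-z$. It is computed by a linear program.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
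Apply Proposition~\ref{prop:reduction}, then Theorem~\ref{thm:main}. This gives a
rational $\tilde z$ within $3\delta$ of $\chi(q_0)$. If $|\tilde z-z|\le3\delta$, then
$\chi(q_0)=z$. Otherwise $\chi(q_0)-z$ has the sign of $\tilde z-z$.

We have $\ell+k\le(nm)^{O(1)}+O(\log L)$, so
$(\ell+k)^{O(m)}\le(nm)^{O(m)}(\log L)^{O(m)}$. Now $m\log n\le m^2+\log^2n$, and
$(\ln L)^j\le j!\,L$ for every $j$. Hence the expected number of operations is
$2^{O(\sqrt{n\log n}+m^2)}L^{O(1)}$. Simulating them with a $\PosSLP$ oracle preserves
the form of this bound.

If $m^2\le n$, then $m^2\le\sqrt N$, and the second bound follows from the first. If
$m^2>n$, then $n<\sqrt N$. In that case we use Proposition~\ref{prop:many} instead,
to compare $v^\Sg_{q_0}$ with $z-5\delta$ and $z+5\delta$, in
$m^{O(n)}\le2^{O(\sqrt N\log N)}$ operations.
\end{proof}

\begin{remark}
For fixed $m$, Lemma~\ref{lem:list} is the only step that is randomized or
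superpolynomial. Replacing it by a deterministic algorithm with polynomially many
tests and operations would place the problem in $\mathsf P^{\PosSLP}$ for every fixed
$m$. We leave open whether this is possible.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{ABKM} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, P.~B.~Miltersen.
On the complexity of numerical analysis. \emph{SIAM J. Comput.} 38(5), 2009.
\bibitem{AC} A.~Asadi, K.~Chatterjee. The computational complexity of concurrent
stochastic games: exact value and approximation. arXiv:2611.30447, 2026.
\bibitem{ACIT} A.~Asadi, K.~Chatterjee, R.~Ibsen-Jensen, P.~Totzke. Approximating the
values of concurrent stochastic games in polynomial time. arXiv:2612.28612, 2026.
\bibitem{ACSS} A.~Asadi, K.~Chatterjee, R.~Saona, J.~Svoboda. Concurrent stochastic
games with stateful-discounted and parity objectives: complexity and algorithms.
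\emph{FSTTCS}, 2024.
\bibitem{AO} L.~Attia, M.~Oliu-Barton. A formula for the value of a stochastic game.
\emph{PNAS} 116(52), 2019.
\bibitem{BPR} S.~Basu, R.~Pollack, M.-F.~Roy. \emph{Algorithms in Real Algebraic
Geometry}, 2nd edition. Springer, 2006.
\bibitem{BBL} B.~Bordais, P.~Bouyer, S.~Le Roux. From local to global optimality in
concurrent parity games. \emph{CSL}, 2024.
\bibitem{Clarkson} K.~L.~Clarkson. Las Vegas algorithms for linear and integer
programming when the dimension is small. \emph{J. ACM} 42(2), 1995.
\bibitem{RMDP} The complete computational complexity of discounted robust Markov
decision processes. arXiv:2612.22698, 2026, Corollary 33.
\bibitem{dAHM} L.~de Alfaro, T.~A.~Henzinger, R.~Majumdar. Discounting the future in
systems theory. \emph{ICALP}, 2003.
\bibitem{dAM} L.~de Alfaro, R.~Majumdar. Quantitative solution of omega-regular
games. \emph{J. Comput. Syst. Sci.} 68(2), 2004.
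\bibitem{DS} M.~Develin, B.~Sturmfels. Tropical convexity. \emph{Doc. Math.} 9, 2004.
\bibitem{ESY} K.~Etessami, A.~Stewart, M.~Yannakakis. Polynomial time algorithms for
multi-type branching processes and stochastic context-free grammars. \emph{STOC},
2012.
\bibitem{FM} S.~K.~S.~Frederiksen, P.~B.~Miltersen. Approximating the value of a
concurrent reachability game in the polynomial time hierarchy. \emph{ISAAC}, 2013.
\bibitem{Halman} N.~Halman. Simple stochastic games, parity games, mean payoff games
and discounted payoff games are all LP-type problems. \emph{Algorithmica} 49(1), 2007.
\bibitem{HKLMT} K.~A.~Hansen, M.~Kouck\'y, N.~Lauritzen, P.~B.~Miltersen,
E.~P.~Tsigaridas. Exact algorithms for solving stochastic games. \emph{STOC}, 2011.
\bibitem{HKM} K.~A.~Hansen, M.~Kouck\'y, P.~B.~Miltersen. Winning concurrent
reachability games requires doubly-exponential patience. \emph{LICS}, 2009.
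\bibitem{Kalai} G.~Kalai. A subexponential randomized simplex algorithm.
\emph{STOC}, 1992.
\bibitem{LTF} Y.~Li, J.~Tang, C.~Fang. Strongly polynomial linear programming in
$O(nm^2+m^{50})$ operations. arXiv:2612.15390, 2026.
\bibitem{Ludwig} W.~Ludwig. A subexponential randomized algorithm for the simple
stochastic game problem. \emph{Inf. Comput.} 117(1), 1995.
\bibitem{Martin} D.~A.~Martin. The determinacy of Blackwell games.
\emph{J. Symb. Log.} 63(4), 1998.
\bibitem{MSW} J.~Matou\v sek, M.~Sharir, E.~Welzl. A subexponential bound for linear
programming. \emph{Algorithmica} 16, 1996.
\bibitem{MN} J.-F.~Mertens, A.~Neyman. Stochastic games. \emph{Int. J. Game Theory}
10(2), 1981.
\bibitem{OB} M.~Oliu-Barton. New algorithms for solving zero-sum stochastic games.
\emph{Math. Oper. Res.} 46(1), 2021.
\bibitem{OAI} OpenAI. Strongly polynomial linear programming. Preprint, 2026.
\bibitem{PA} M.~A.~Pollatschek, B.~Avi-Itzhak. Algorithms for stochastic games with
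geometrical interpretation. \emph{Management Science} 15(7), 1969.
\bibitem{Shapley} L.~S.~Shapley. Stochastic games. \emph{PNAS} 39(10), 1953.
\bibitem{vdW} J.~van der Wal. Discounted Markov games: generalized policy iteration
method. \emph{J. Optim. Theory Appl.} 25(1), 1978.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:reduction}}\label{app:reduction}

Let $f(\varepsilon):=v^{\Sg_\varepsilon}_{q_0}\in[0,1]$. This function is continuous,
by Lemma~\ref{lem:max}. Its graph has empty interior. It is defined by an existential
formula that guesses the value vector and an optimal pair at each state. This formula
has $(nm)^{O(1)}$ variables and atoms, degree at most $3$, and coefficients of
$L^{O(1)}$ bits. By Theorem~\ref{thm:qe}, there is a nonzero integer polynomial
\[
\Phi(\varepsilon,t)=\sum_\alpha\varepsilon^\alpha\phi_\alpha(t)
\qquad\text{with}\qquad\Phi(\varepsilon,f(\varepsilon))=0 .
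\]
Its total degree is at most $D=2^{(nm)^{O(1)}}$, and the absolute values of its
coefficients sum to at most $2^J$, where $J=L^{O(1)}D$. The algorithm computes only
the bounds $D$ and $J$.

\paragraph{The dominant term.}
Let $\alpha$ be the lexicographically least exponent with $\phi_\alpha\ne0$, comparing
$\alpha_0$ first, and let $\phi:=\phi_\alpha$. For $0<\eta<1$, let
\[
\Lambda_\eta:=\{\varepsilon\mid0<\varepsilon_d\le\eta,\text{ and }
0<\varepsilon_i\le\varepsilon_{i+1}^{D+1}\text{ for }i<d\}.
\]
Consider $\varepsilon\in\Lambda_\eta$ and an exponent $\beta$ that is
lexicographically larger than $\alpha$. Let $i$ be the first index where they differ.
If $i=d$, then $\varepsilon^{\beta-\alpha}\le\varepsilon_d\le\eta$. Otherwise,
$\varepsilon^{\beta-\alpha}\le\varepsilon_i\varepsilon_{i+1}^{-D}\le\eta$. Dividing
$\Phi(\varepsilon,f(\varepsilon))=0$ by $\varepsilon^\alpha$ therefore gives
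\begin{equation}\label{eq:dominant}
|\phi(f(\varepsilon))|\le2^J\eta\qquad\text{for all }\varepsilon\in\Lambda_\eta .
\end{equation}
By Theorem~\ref{thm:limit}, $\chi(q_0)$ lies in the closure of $f(\Lambda_\eta)$ for
every $\eta$. Hence $\phi(\chi(q_0))=0$.

\paragraph{Choosing the stopping probabilities.}
Distinct complex roots of a nonzero integer polynomial of degree $p$ with
coefficients of $h$ bits are at distance at least
$2^{-O(p(p+h))}$~\cite[Chapter 10]{BPR}. So we can choose $\delta=2^{-2^k}$, with
$k=(nm)^{O(1)}+O(\log L)$, such that distinct roots of $(t-z)\phi(t)$ are at distance
at least $10\delta$. This gives the third item of the proposition.

Let $\eta:=2^{-J}\delta^D$. The polynomial $\phi$ has degree between $1$ and $D$, and
an integer leading coefficient. By~\eqref{eq:dominant}, every point of
$f(\Lambda_\eta)$ is thus within $\delta$ of a root of $\phi$. The set $\Lambda_\eta$
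is connected, being convex in logarithmic coordinates, and the closed discs of radius
$\delta$ around the roots are disjoint. So $f(\Lambda_\eta)$ lies in a single disc,
which must be the one around $\chi(q_0)$. Taking $\varepsilon_d:=\eta$ and
$\varepsilon_i:=\varepsilon_{i+1}^{D+1}$, we get
$|f(\varepsilon)-\chi(q_0)|\le\delta$.

\paragraph{Making the game positive.}
Let $\Sg$ be obtained from $\Sg_\varepsilon$ by mixing every distribution with the
uniform distribution on $\hat Q$, the latter having weight $\delta\varepsilon_0$. At
valuations in $[0,1]^Q$, this changes the entries of the residual matrices by at most
$\delta\varepsilon_0$. Lemma~\ref{lem:max}, applied in $\Sg_\varepsilon$ with
$\lambda=\varepsilon_0$, shows that the values change by at most $\delta$. This gives
the second item.

Finally, $\delta$ and the $\varepsilon_i$ are powers of $2$ whose exponents have
absolute value at most $(D+1)^d(J+D2^k)=L^{O(1)}2^{(nm)^{O(1)}}$. They are computed by
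repeated squaring, and $\Sg$ is positive of the announced height. \qed

\section{Proof of Lemma~\ref{lem:list}}\label{app:list}

\subsection{Short lists}

For a finite set $S$ of options and a profile $\sigma\subseteq S$, the procedure
$\RF(S,\sigma)$ returns $\sigma$ if $S=\sigma$. Otherwise it draws
$h\in S\setminus\sigma$ uniformly and computes
$\sigma':=\RF(S\setminus\{h\},\sigma)$. It returns $\sigma'$ if $h$ does not improve
$\sigma'$, and $\RF(S,\sigma'[h])$ if it does. By Lemma~\ref{lem:improve}, the
procedure terminates and returns a profile optimal in $S$.

Call $g\in S$ \emph{enforced} in $(S,\sigma)$ if
$\wt(S\setminus\{g\})<\wt(\sigma)$. Such an option belongs to $\sigma$ and to every
profile optimal in $S$. It remains enforced in both recursive calls. Let $T(k,s)$ be
the largest expected number of leaves of the recursion tree when $|S|=n+s$ and at
least $n-k$ options are enforced. We have $T(k,0)=1$.

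The second recursive call is made only if $\wt(S\setminus\{h\})<\wt(S)$. List the
options of $S\setminus\sigma$ with this property as $h_1,\dots,h_p$, in nondecreasing
order of $\wt(S\setminus\{h_j\})$. They belong to every profile optimal in $S$ and are
not enforced, so $p\le\min(k,s)$. If $h=h_j$, then
$\wt(\sigma'[h])>\wt(S\setminus\{h_j\})$, so $h_1,\dots,h_j$ are enforced in the
second call. Hence
\[
T(k,s)\le T(k,s-1)+\frac1s\sum_{j=1}^{\min(k,s)}T(k-j,s).
\]
For any $\alpha>0$, we have
\[
\frac1s\sum_{j=1}^se^{-\alpha j}\le\frac{1-e^{-\alpha s}}{\alpha s}
\le\frac2{2+\alpha s}.
\]
It follows by induction that
\[
T(k,s)\le e^{\alpha k}\prod_{i=1}^s\Bigl(1+\frac2{\alpha i}\Bigr)
\le\exp\Bigl(\alpha k+\frac{2(1+\ln s)}\alpha\Bigr)\qquad(s\ge1).
\]
With $\alpha=\sqrt{(1+\ln s)/n}$, this gives $T(n,s)\le\exp(3\sqrt{n(1+\ln s)})$. There
are at most $s$ tests per leaf. So for $|S|=O(n^2)$, the expected cost of $\RF$ is
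$2^{O(\sqrt{n\log n})}$.

\subsection{Long lists}

Fix a profile $\sigma_0\subseteq H$, and give each option of $H$ multiplicity $1$.
Repeat the following. Draw $6n^2$ options independently, with probabilities
proportional to their multiplicities. Let $S$ consist of these options and
$\sigma_0$, and compute $\sigma:=\RF(S,\sigma_0)$. Let $I$ be the set of options of
$H$ that improve $\sigma$. If $I$ is empty, return $\sigma$. If $I$ carries at most a
fraction $1/(3n)$ of the total multiplicity, double the multiplicities in $I$.

The expected fraction carried by $I$ is the probability that one further draw
improves $\sigma$. If it does, then deleting this draw from the $6n^2+1$ draws lowers
the optimal weight. At most $n$ of the draws have this property, since a profile has
$n$ options. The draws are exchangeable, so the expected fraction is at most
$1/(6n)$. By Markov's inequality, each iteration returns or doubles with probability
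at least $1/2$.

Let $\tau$ be optimal in $H$. If $I$ is nonempty, then $\wt(\sigma)<\wt(\tau)$, so $I$
meets $\tau$ by Lemma~\ref{lem:improve}. After $j$ doublings, some option of $\tau$
therefore has multiplicity at least $2^{j/n}$, while the total multiplicity is at most
$|H|e^{j/(3n)}$. Hence $j=O(n\log|H|)$. Each iteration costs one call to $\RF$ and
$|H|$ further tests, which proves the lemma. \qed

\end{document}
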